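\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Ra}{\mathsf{R}}
\newcommand{\tw}{\mathsf{t}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\gMod}{\widetilde{\operatorname{Mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
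\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Pcl}{\DPic_{\mathrm{cl}}}
\newcommand{\Pgeo}{\DPic_{\mathrm{geo}}}

\begin{document}

\title{Legendrian Loops, Monodromy, and Cluster Modular Groups of Positive Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Legendrian loops generate a finite-index subgroup of the cluster modular group of every Legendrian positive braid closure. This establishes the generation half of a conjecture of Hughes. For prime braids, we also show that the cluster modular group, taken up to finite index and modulo the Donaldson--Thomas transformation, embeds in the symmetry group of the smooth link exterior. When the link is hyperbolic, it follows that the cluster modular group is virtually infinite cyclic, and is virtually generated by a single cluster pseudo-Anosov Legendrian loop.
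\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the symmetries of the cluster variety attached to the Legendrian rainbow closure $\La(\beta)$ of a positive braid $\beta$. We first show that, up to finite index, all of these symmetries come from Legendrian loops. We then bound the group that they form in terms of the monodromy of the underlying fibered link. For hyperbolic links, this bound determines the group up to finite index.

\subsection{Context}
A Legendrian loop acts on exact Lagrangian fillings by concatenation with its trace. Casals and Gao \cite{CG22} used this action to find the first Legendrian links with infinitely many fillings, guided by Fraser's symmetries of Grassmannians \cite{Fra}. The sheaf moduli of $\La(\beta)$ carries a cluster structure \cite{STWZ, SW, CW}, and the symmetries of this structure form the cluster modular group $\SG(\beta)$.

Hughes \cite{Hug} compared Legendrian loops with $\SG(\beta)$ for links of finite and affine Dynkin type and for the $(4,4)$ and $(3,6)$ torus links. He matched explicit loops with the generators found in \cite{ASS, KG, Fra}, and concluded that loops generate a subgroup of finite index. He conjectured that, in general, the fundamental group of the space of Legendrian embeddings is isomorphic to a finite-index subgroup of $\SG(\beta)$. That fundamental group has been studied for Seifert fibered links and cables by Fern\'andez and Min \cite{FM}.

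Matching generators requires knowing $\SG(\beta)$ in advance. For a typical braid there is no conjectural list of generators, and it is not clear why an arbitrary mutation sequence that returns to the initial quiver should have any geometric origin.

\subsection{Main results}

\subsubsection{Cluster modular groups are generated by Legendrian loops}
Our first theorem has no hypothesis on the braid.

\begin{theorem}\label{thm:loops}
For every positive braid $\beta$, the cluster automorphisms induced by Legendrian loops of $\La(\beta)$ form a subgroup of finite index in $\SG(\beta)$.
\end{theorem}

This is the generation half of Hughes's conjecture. The other half cannot hold literally: a full rotation of $\R^3$ about the $z$-axis gives a loop of infinite order, while $\SG(\beta)$ is finite in types $ADE$. We do not determine which loops act trivially.

The proof does not construct loops one at a time. By work of Shende--Treumann--Williams \cite{STW} and Casals--Gao \cite{CG24}, each seed presents $\C^2$ as a Weinstein handlebody built from curves on a surface. We observe that a fixed quiver allows only finitely many such curve configurations. Two seeds with the same configuration differ by a symplectomorphism of $\C^2$, and theorems of Gromov and Eliashberg turn it into a Legendrian loop.

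\subsubsection{The structure of the group}
Call a positive braid word \emph{prime} if every generator occurs at least twice and its quiver is connected with at least two vertices. After destabilization, this covers every positive braid whose closure is a prime link other than the Hopf link. The closure $K$ of $\beta$ is fibered. Let $F$ be the fiber, let $\Mod(F)$ be its mapping class group with the boundary not fixed, and let $Z(h)$ be the centralizer of the monodromy $h\in\Mod(F)$. The quotient $Z(h)/\langle h\rangle$ is the group of orientation-preserving symmetries of the link exterior that preserve the fibration. The square of the Donaldson--Thomas transformation $\DT$ is central in $\SG(\beta)$, and is induced by the Legendrian loop called the full cyclic rotation \cite{GSW}.

\begin{theorem}\label{thm:embedding}
Let $\beta$ be prime. Then $\SG(\beta)$ has a finite-index subgroup $\SG_0$, containing $\DT^2$, with an injective homomorphism
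\[
\SG_0/\langle \DT^2\rangle\hookrightarrow Z(h)/\langle h\rangle .
\]
\end{theorem}

Theorem \ref{thm:graded} is a finer version that keeps track of $\DT^2$. It lets us read the dynamics of the cluster modular group from the geometry of the link. Following \cite{Ish, Hug}, an element of infinite order is \emph{cluster pseudo-Anosov} if no nontrivial power of it fixes a cluster variable.

\begin{theorem}\label{thm:NT}
Let $\beta$ be prime, with closure $K$.
\begin{enumerate}
\item The full cyclic rotation has finite order in $\SG(\beta)$ if and only if $S^3\setminus K$ is Seifert fibered.
\item If $K$ is hyperbolic, then the full cyclic rotation generates an infinite cyclic subgroup of finite index in $\SG(\beta)$, and every element of infinite order is cluster pseudo-Anosov.
\item Every subgroup of $\SG(\beta)$ is virtually nilpotent or contains a non-abelian free group. The second case occurs only if the JSJ decomposition of the exterior of $K$ has a Seifert fibered piece.
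\end{enumerate}
\end{theorem}

Hyperbolic links are plentiful here. By Thurston's Dehn filling theorem, $\Delta^{2k}\beta$ has hyperbolic closure for every pseudo-Anosov braid $\beta$ and all large $k$. Part (2) therefore supplies many cluster pseudo-Anosov Legendrian loops, of which only a conjectural example is given in \cite{Hug}. Part (3) shows that the non-abelian free groups of \cite{CG22} require Seifert fibered pieces. For non-hyperbolic links, we do not decide whether the image in Theorem \ref{thm:embedding} has finite index.

To prove Theorem \ref{thm:embedding}, we lift cluster automorphisms to derived equivalences using the graded mutation of Amiot and Oppermann \cite{AO}. We then pass to curves on $F$ through Seidel's directed categories \cite{Sei08, Sei09}. The idea of recovering mapping classes from spherical objects comes from Auroux--Smith \cite{AS} and Opper \cite{Opp}. The closest earlier link between mutation and monodromy is due to Casals \cite{Cas26}, who shows that the quiver mutation class of a malleable divide determines the homological monodromy of a plane curve singularity.

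\medskip
{\bf Organization:} Section \ref{sec:background} collects the cluster-theoretic and contact-geometric background, and Section \ref{sec:loops} proves Theorem \ref{thm:loops}. The remaining sections are independent of Section \ref{sec:loops}. Section \ref{sec:derived} lifts cluster automorphisms to derived equivalences, Section \ref{sec:surface} proves Theorem \ref{thm:embedding}, and Section \ref{sec:NT} proves Theorem \ref{thm:NT}.

\section{Cluster-theoretic and contact-geometric background}\label{sec:background}

Fix a positive braid word $\beta$ on $n$ strands and write $\La=\La(\beta)$. We assume that every generator occurs in $\beta$. This loses nothing in Theorem \ref{thm:loops}: the cluster modular group of a split link is virtually the product of those of its parts, and loops of the parts can be performed in disjoint Darboux balls.

\subsection{Quivers and cluster modular groups}
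A \emph{brick} in row $i$ is a pair of positions $(x,y)$, with $x<y$, holding consecutive occurrences of $\sigma_i$. The quiver $Q$ has one vertex for each brick, and two kinds of arrows:
\begin{itemize}
\item a \emph{horizontal} arrow $(x,y)\to(y,y')$ between consecutive bricks of a row;
\item a \emph{diagonal} arrow $(x',y')\to(x,y)$ whenever the two bricks lie in adjacent rows and $x<x'<y<y'$.
\end{itemize}
Up to reversing all arrows, this is the quiver of the plabic fence of $\beta$. Let $N$ be the number of bricks.

A \emph{labeled seed} is a seed, with variables and vertices indexed by the bricks, obtained from the initial seed $\s_0$ by mutations and relabelings. The cluster modular group $\SG=\SG(\beta)$ consists of the permutations of the set of labeled seeds that commute with mutations and relabelings and preserve quivers. The map $g\mapsto g\s_0$ identifies $\SG$ with the set of labeled seeds whose quiver is $Q$. The group does not depend on frozen variables, or on the choice between $\SA$- and $\mathcal{X}$-variables \cite{Nak}, so it is the group studied in \cite{Hug}. The quiver $Q$ has a maximal green sequence \cite{SW}, which defines the central element $\DT\in\SG$.

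\subsection{Legendrian loops and toric charts}\label{sub:charts}
Let $\SM_1(\La)$ be the moduli of microlocal rank-one sheaves with singular support in $\La$. It has a cluster $\mathcal{X}$-structure with initial quiver $Q$ \cite{SW, CW}. Write $X_{v,\s}$ for the coordinates of a labeled seed $\s$. An element $g\in\SG$ acts on $\SM_1(\La)$ by the birational map $g_*$ with
\begin{equation}\label{eq:action}
X_{v,g\s}\circ g_*=X_{v,\s}.
\end{equation}
This identity for one $\s$ determines $g_*$. A Legendrian loop $\varphi$ induces an automorphism $\varphi_*$ of $\SM_1(\La)$ \cite{GKS}. We say that $\varphi$ \emph{induces} $g$ if $\varphi_*=g_*$. The elements induced by loops form a subgroup $\SG_{\mathrm{Leg}}\subseteq\SG$.

We regard $\La$ as a link in the ideal boundary $S^3$ of $\C^2$. A loop in $S^3$ can be perturbed to miss a point, so it may be viewed as a loop in $\R^3$. We use the following standard properties of sheaf quantization \cite{JT, CL}. An exact Lagrangian filling $L$ gives an open chart
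\[
H^1(L;\C^\times)\hookrightarrow\SM_1(\La),
\]
canonical up to changing holonomies by signs. Suppose that $\psi_t$ is a Hamiltonian isotopy of $\C^2$, conical at infinity, that moves $\La$ along a loop $\varphi$. Then $\varphi_*$ takes the chart of $L$ to the chart of $\psi_1(L)$. Up to signs, it does so by pushing local systems forward along $\psi_1$.

\subsection{Weinstein handlebodies from curves}
Let $\Sigma$ be a compact connected oriented surface with boundary. A \emph{configuration} $\SC=(c_v)$ is a labeled family of oriented simple closed curves in $\Sigma$, in general position. Attach Weinstein $2$-handles to $T^*\Sigma$ along their positive conormal lifts, and let $Y(\SC)$ be the completion. It contains $\Sigma$ as an exact Lagrangian with Legendrian boundary at infinity. An \emph{isomorphism} of Liouville manifolds is a diffeomorphism that preserves the Liouville forms up to the differential of a compactly supported function.

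\begin{definition}\label{def:presentation}
A \emph{presentation} of a labeled seed $\s$ is a configuration $\SC=(c_v)$, together with an isomorphism $\Psi:Y(\SC)\to\C^2$, such that:
\begin{enumerate}
\item $\Psi(\Sigma)$ is a filling of $\La$, and the classes $[c_v]$ form a basis of $H_1(\Sigma;\Z)$;
\item $c_u\cap c_v$ has one point for each arrow between $u$ and $v$ in the quiver of $\s$;
\item in the chart of $\Psi(\Sigma)$, the holonomy along $c_v$ is $\pm X_{v,\s}$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{STW, CG24}]\label{thm:presentation}
Every labeled seed has a presentation.
\end{theorem}

We explain how this statement is assembled from the literature. For $\s_0$, let $\Gamma\subset\R^2$ be the plabic fence of $\beta$, made bipartite. Let $L$ be its conjugate Lagrangian filling \cite{STWZ, CL}, and let $\SC$ consist of the face cycles in $L$ \cite[Section 3]{CG24}. The existence of $\Psi$ says that $L$ and the faces of $\Gamma$ form a relative skeleton of $(\C^2,\La)$; see \cite{Cas22} and \cite[Remark 1.2]{CG24}.

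Here is the reason. Let $P\subset\R^2$ be a ribbon neighborhood of $\Gamma$. Then $\C^2$ is obtained from $T^*P$ by attaching $2$-handles along the inner components of $\partial P$. The manifold $T^*P$ contains $L$, and has a $0$-handle for each vertex of $\Gamma$ and a $1$-handle for each edge. In a $0$-handle, $L$ is a small graphical perturbation of $P$. On a $1$-handle take coordinates $(t,p,re^{i\alpha})\in T^*[0,1]\times\C$, with Liouville form $p\,dt+\frac12r^2d\alpha$. There
\[
P=\{p=0,\ \alpha\in\pi\Z\},\qquad L=\{p=-\tfrac12r^2\theta'(t),\ \alpha\in\theta(t)+\pi\Z\},
\]
where $\theta$ increases from near $0$ to near $\pi$. The substitution $(p,\alpha)\mapsto(p+\frac12r^2\theta',\alpha-\theta)$ preserves the Liouville form. It straightens $L$, and gives $P$ the former shape of $L$ with $-\theta$ in place of $\theta$. So the same handlebody is also $T^*L$, and the roles of $P$ and $L$ are symmetric. Just as $\partial L$ is the conormal lift of the zig-zag paths of $\Gamma\subset P$, the link $\partial P$ is the conormal lift of the zig-zag paths of $\Gamma\subset L$. The latter are the face cycles, which gives $\Psi$.

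Now suppose that $\s$ has a presentation. By \cite[Theorem 1.5]{STW}, mutating $\SC$ at $c_v$ preserves $Y(\SC)$ and changes $\Sigma$ by Lagrangian disk surgery. The identification is made by handle moves away from $\partial\Sigma$, so it is an isomorphism preserving $\partial\Sigma$. The new configuration may have excess intersections. Casals and Gao \cite[Theorem 1.1]{CG24} prove that, along any mutation sequence starting at the plabic fence, these can be removed by triple point and bigon moves, and that the new filling induces the mutated seed. The moves lift to Legendrian isotopies of the attaching link, so they do not change the pair $(Y(\SC),\Sigma)$ up to isomorphism. Theorem \ref{thm:presentation} follows by induction.

\section{Legendrian loops as generators of cluster modular groups}\label{sec:loops}

\begin{lemma}\label{lem:loop}
Let $(\SC,\Psi)$ and $(\SC,\Psi')$ be presentations of labeled seeds $\s$ and $\s'$ with the same configuration. Then there are a Legendrian loop $\varphi$ of $\La$ and signs $\epsilon_v$ such that
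\[
X_{v,\s'}\circ\varphi_*=\epsilon_vX_{v,\s}\qquad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Let $\Theta=\Psi'\circ\Psi^{-1}$. Outside a compact set, $\Theta$ is the symplectization of a coorientation-preserving contactomorphism $\theta$ of $S^3$ with $\theta(\La)=\La$. The group of coorientation-preserving contactomorphisms of the standard $S^3$ is connected \cite{Eli}. So there is a contact isotopy $\theta_t$ from the identity to $\theta$, and $\varphi=(\theta_t(\La))_t$ is a Legendrian loop.

Lift $\theta_t$ to the symplectization and cut off its Hamiltonian near the origin. This gives a Hamiltonian isotopy $\psi_t$ of $\C^2$ for which $\psi_1^{-1}\Theta$ has compact support. Every compactly supported symplectomorphism of $\C^2$ is the time-one map of a compactly supported Hamiltonian isotopy \cite{Gro}. We may therefore arrange that $\psi_1=\Theta$.

The map $\Theta$ takes $\Psi(\Sigma)$ to $\Psi'(\Sigma)$ and $\Psi(c_v)$ to $\Psi'(c_v)$. The claim follows from Section \ref{sub:charts} and Definition \ref{def:presentation}(3).
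\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
For each $g\in\SG$, choose a presentation $(\SC_g,\Psi_g)$ of $g\s_0$. All the underlying surfaces are diffeomorphic, since they have the same first Betti number and the same boundary. The quiver of $g\s_0$ is $Q$, so $\SC_g$ consists of $N$ curves, any two of which meet at most once.

Up to orientation-preserving diffeomorphism, a compact surface carries only finitely many such configurations. Indeed, the union of the curves is an embedded graph of bounded size, and its complement has bounded topology. A diffeomorphism between configurations lifts to an isomorphism of their handlebodies. So we may assume that every $\SC_g$ belongs to a finite list $\SC_{g_1},\dots,\SC_{g_k}$.

If $\SC_g=\SC_{g_j}$, Lemma \ref{lem:loop} gives a loop $\varphi_g$ and a vector $\epsilon(g)\in\{\pm1\}^N$ with
\[
X_{v,g\s_0}\circ(\varphi_g)_*=\epsilon(g)_v\,X_{v,g_j\s_0}.
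\]
Suppose that $g$ and $g'$ have the same index $j$ and the same vector $\epsilon$. Then
\[
X_{v,g'\s_0}\circ(\varphi_{g'})_*\circ(\varphi_g)_*^{-1}=X_{v,g\s_0}\qquad\text{for all }v.
\]
By \eqref{eq:action}, the loop $\varphi_{g'}\varphi_g^{-1}$ induces $g'g^{-1}$. Hence $\SG_{\mathrm{Leg}}$ has index at most $2^Nk$.
\end{proof}

\begin{remark}
The argument applies to the seeds with any fixed quiver, and it compares the fillings themselves. The fillings of \cite{CG24} with a given quiver lie in finitely many orbits of the group of Legendrian loops, up to Hamiltonian isotopy. This bears on the problem, raised in \cite[Remark 1.2]{Hug}, of comparing disk surgeries with loops.
\end{remark}

\section{Cluster automorphisms as derived equivalences}\label{sec:derived}

From now on $\beta$ is prime. We compose paths from left to right.

\subsection{A grading of the quiver}
Fix two adjacent rows. Call a brick in one of them \emph{long} if it encloses a letter of the other. List the long bricks from left to right as $u_0,\dots,u_r$. They alternate between the two rows, and the diagonal arrows between these rows are exactly
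\[
e_p:u_p\to u_{p-1},\qquad 1\leq p\leq r.
\]
We have $r\geq1$ because $Q$ is connected. For $1\leq p<r$, let $w_p$ be the horizontal path from $u_{p-1}$ to $u_{p+1}$. The oriented cycles $z_p=w_pe_{p+1}e_p$, taken over all pairs of adjacent rows, are the \emph{faces} of $Q$.

Set $d(e_p)=1$ if $r-p$ is odd, and give every other arrow degree $0$. Each face has degree $1$. Similar gradings appear in \cite{ART}.

\begin{lemma}\label{lem:quiver}
\begin{enumerate}
\item Each face is a full subquiver of $Q$, and the faces form a basis of $H_1(Q;\Z)$.
\item The bricks can be numbered $1,\dots,N$, one row at a time and from left to right in each row, so that arrows of degree $0$ increase the number and arrows of degree $1$ decrease it.
\item The oriented cycles of degree $1$ are exactly the faces.
\item An arrow of degree $0$ is the only path of degree $0$ with its source and target.
\end{enumerate}
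\end{lemma}

\begin{proof}
(1) The only neighbors of $u_p$ in the row of $w_p$ are $u_{p-1}$ and $u_{p+1}$, so $z_p$ is full. The horizontal arrows and the arrows $e_r$ form a spanning tree. Adding $e_{r-1},\dots,e_1$ in turn closes the cycles $z_{r-1},\dots,z_1$.

(2) Between two adjacent rows, all diagonal arrows of degree $0$ point one way and those of degree $1$ point the other way. This orients the line graph formed by the rows. Choose a compatible total order of the rows.

(3) A closed path crosses between two given rows equally often in each direction, and one of these directions has degree $1$. So a cycle of degree $1$ contains exactly two diagonal arrows $e_p,e_q$, with $p<q$, between the same two rows. It runs horizontally from the head $u_{q-1}$ of $e_q$ to the tail $u_p$ of $e_p$. Horizontal arrows point to the right, so $q-1\leq p$. Hence $q=p+1$ and the cycle is $z_p$.

(4) A path of degree $0$ never returns to a row that it has left, which settles the horizontal case. A path of degree $0$ parallel to $e_p$ contains a single diagonal arrow $e_q$. It runs to the right from $u_p$ to $u_q$, and from $u_{q-1}$ to $u_{p-1}$. Thus $q=p$.
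\end{proof}

We fix the numbering in (2). Let $W$ be the sum of the faces. Any combination of all the faces with nonzero coefficients is transformed into $W$ by rescaling the diagonal arrows one at a time. The potential $W$ is rigid, hence nondegenerate \cite[Section 3]{CG24}. Since $Q$ has a maximal green sequence, the Jacobian algebra $\Jac(Q,W)$ is finite-dimensional \cite[Section 8]{BDP}.

Let $A$ be the degree $0$ part of $\Jac(Q,W)$. It is the path algebra of the arrows of degree $0$, modulo the relations
\begin{equation}\label{eq:relations}
\partial_{e_p}W=w_pe_{p+1}+e_{p-1}w_{p-1},\qquad d(e_p)=1,
\end{equation}
where the second term is absent if $p=1$. Let $\SD$ be the bounded derived category of finite-dimensional representations of $A$. Denote the simple objects by $E_v$ and their projective covers by $P_v$. Let $\DPic$ be the group of standard autoequivalences of $\SD$ up to isomorphism; equivalently, these are the $A_\infty$-autoequivalences of its enhancement.

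\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item The algebra $A$ has global dimension at most $2$, and \eqref{eq:relations} is a minimal set of relations. Thus $\Ext^1(E_u,E_v)$ has a basis indexed by the arrows $u\to v$ of degree $0$, and $\Ext^2(E_u,E_v)$ has a basis indexed by the arrows $v\to u$ of degree $1$.
\item An element of $\DPic$ that fixes every $E_v$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $e_p$ weight $p$ and horizontal arrows weight $0$, and refine the weight to an admissible order on paths. The leading term of \eqref{eq:relations} is $w_pe_{p+1}$. This is a nonempty horizontal path followed by one diagonal arrow, and different relations end in different arrows. So no leading term contains or overlaps another, or overlaps itself. The relations therefore form a Gr\"obner basis, and the Anick--Green resolution \cite{AG} of each simple module has length at most $2$. It is minimal because the relations involve only paths of length at least two.

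(2) Such an element preserves the standard $t$-structure, so it comes from an automorphism of $A$ fixing the vertex idempotents. By Lemma \ref{lem:quiver}(4), this automorphism rescales each arrow. After composing with an inner automorphism, it fixes the horizontal arrows and the arrows $e_r$, since these form a tree. The path $e_{p-1}w_{p-1}$ contains no leading term, so it is nonzero in $A$. By \eqref{eq:relations}, the arrows $e_{p-1}$ and $e_{p+1}$ are rescaled by the same factor. Hence all arrows are fixed.
\end{proof}

\subsection{Lifting cluster automorphisms}
Let $\Se$ be the Serre functor of $\SD$ and put $\nu=\Se[-2]$. Both are central in $\DPic$. For $T\in\SD$, consider the graded algebra
\[
J(T)=\bigoplus_{m\in\Z}\Hom(T,\nu^{-m}T).
\]
By Lemma \ref{lem:algebra}(1), $J(A)$ is the Jacobian algebra of $(Q,W)$ graded by $d$; see \cite[Section 6]{AO}. As this algebra is finite-dimensional, the cluster category of $A$ is Hom-finite \cite{Ami}. So every $J(T)$ is finite-dimensional, and
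\begin{equation}\label{eq:aperiodic}
\nu^mX\not\cong X\qquad\text{for }X\neq0\text{ and }m\neq0.
\end{equation}

Cluster-tilting objects of the cluster category correspond to cluster-tilting subcategories of $\SD$, compatibly with mutation \cite[Sections 3 and 6]{AO}. Combined with \cite{CKLP}, this identifies labeled seeds with the labeled cluster-tilting subcategories obtained by mutations and relabelings from $\operatorname{add}\{\nu^mP_v\}$. A cluster variable corresponds to the $\nu$-orbit of an indecomposable object. We say that $T=\bigoplus_vT_v$ \emph{represents} a labeled seed if each $T_v$ lies in the orbit with label $v$. The shift $[1]$ acts as $\DT^{\pm1}$, and we normalize $\DT$ so that the sign is positive.

\begin{theorem}[\cite{AO}, Section 6 and Theorem 3.5]\label{thm:AO}
\begin{enumerate}
\item Every labeled seed is represented by an object $T$ with $J(T)\cong\Jac(Q',W',d')$ as graded algebras. Here $(Q',W')$ is the corresponding mutation of $(Q,W)$, and $d'$ is an integer grading of the arrows for which $W'$ is homogeneous of degree $1$.
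\item If $T$ represents a labeled seed and $J(T)\cong J(A)$ as graded algebras, compatibly with labels, then some $\Phi\in\DPic$ has $\Phi P_v\cong T_v$ for all $v$.
\end{enumerate}
\end{theorem}

Autoequivalences commute with mutation and preserve quivers. Let $\Pcl\subseteq\DPic$ be the subgroup preserving the mutation class of $\operatorname{add}\{\nu^mP_v\}$. It contains $\nu$ and $[1]$, and its action on labeled seeds gives a homomorphism $\Pcl\to\SG$.

\begin{proposition}\label{prop:lift}
This homomorphism induces an isomorphism $\Pcl/\langle\nu\rangle\cong\SG$.
\end{proposition}

\begin{proof}
Let $g\in\SG$, and apply Theorem \ref{thm:AO}(1) to $g\s_0$. Then $Q'=Q$ and $W'$ is nondegenerate. An oriented cycle that is a full subquiver occurs with nonzero coefficient in every nondegenerate potential \cite[Section 2]{GLS}; otherwise, mutating at all but two of its vertices would leave a $2$-cycle. By Lemma \ref{lem:quiver}(1), every face occurs in $W'$. So every face has $d'$-degree $1$.

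The faces span $H_1(Q;\Z)$, so the cochain $d'-d$ is a coboundary. Replacing each $T_v$ by a suitable $\nu^{m_v}T_v$, we may assume that $d'=d$. By Lemma \ref{lem:quiver}(3), $W'$ is now a combination of the faces, with nonzero coefficients. Rescaling arrows gives $J(T)\cong J(A)$, and Theorem \ref{thm:AO}(2) provides an element of $\Pcl$ mapping to $g$.

Next suppose that $\Phi$ maps to the identity, so that $\Phi P_v\cong\nu^{m_v}P_v$. Since $\Phi$ identifies $J(A)$ with $J(\Phi A)$, it preserves the degree of each arrow. Hence $m_u=m_v$ whenever $u$ and $v$ are adjacent. As $Q$ is connected, all $m_v$ equal one integer $m$. Then $\nu^{-m}\Phi$ fixes the projectives, hence the simples, and is the identity by Lemma \ref{lem:algebra}(2).
\end{proof}

\section{Derived equivalences as mapping classes}\label{sec:surface}

\subsection{The fiber surface}
The surface $F$ consists of disks $D_1,\dots,D_n$ and one band for each letter of $\beta$. The band of a letter $\sigma_i$ joins $D_i$ to $D_{i+1}$. Orient $F$ so that the bands meet each disk in counterclockwise order. For a brick $v=(x,y)$ in row $i$, let $\gamma_v$ be the simple closed curve that runs through the bands $x$ and $y$ and crosses $D_i$ and $D_{i+1}$ along chords. This model has the following properties; see also \cite{BLL}.
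\begin{itemize}
\item[(S1)] The classes $[\gamma_v]$ form a basis of $H_1(F;\Z)$. The curves $\gamma_u,\gamma_v$ meet once if $u$ and $v$ are joined by an arrow, and are disjoint otherwise.
\item[(S2)] Each face $z_p$ bounds an embedded convex polygon whose sides, read counterclockwise, follow the vertices of $z_p$. In the disk common to the two rows, this polygon is enclosed by the chord of $u_p$ and the chords of the vertices of $w_p$.
\item[(S3)] The cocore $a_x$ of the band $x$ meets only the curves of the bricks with an end at $x$, once each. There are at most two such bricks.
\item[(S4)] The monodromy is $h=\tau_1\cdots\tau_N$, where $\tau_v$ is the right-handed Dehn twist along $\gamma_v$.
\end{itemize}
For (S4), let $h_i$ be the product of the twists in row $i$, from left to right. It is the monodromy of the two-strand torus link spanned by $D_i$, $D_{i+1}$ and the bands between them. The surface $F$ is a Murasugi sum of these surfaces, so the monodromy is a product of the $h_i$ \cite{Gab}. Since $h_i$ and $h_j$ commute for $|i-j|\geq2$, all orders of the rows give conjugate products.

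By (S1), we can choose a Liouville form for which every $\gamma_v$ is exact, and a nowhere vanishing vector field $\eta$ for which every $\gamma_v$ has winding number zero. A \emph{graded curve} is an oriented curve with a real lift of the angle from $\eta$ to its tangent vector. Let $\gMod(F)$ be the group of isotopy classes of orientation-preserving diffeomorphisms $f$ equipped with a homotopy from $f_*\eta$ to $\eta$. It acts on graded curves. Since $\chi(F)=1-N<0$, the kernel of $\gMod(F)\to\Mod(F)$ is infinite cyclic and central, generated by the shift $[2]$. Each $\tau_v$ has a canonical lift supported near $\gamma_v$. Let $\tilde h\in\gMod(F)$ be the ordered product of these lifts.

\begin{lemma}\label{lem:alexander}
An element of $\gMod(F)$ that fixes every graded curve $\gamma_v$ is trivial.
\end{lemma}

\begin{proof}
The union of the $\gamma_v$ is connected and carries $H_1(F)$, so the curves fill $F$. The underlying mapping class therefore has finite order. It acts trivially on homology, so its Lefschetz number is $1-N<0$. An orientation-preserving map of finite order with negative Lefschetz number is the identity. So the element is a shift, and this shift is zero.
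\end{proof}

\subsection{The Fukaya category}
Let $\SF$ be the derived wrapped Fukaya category of $(F,\eta)$ over $\C$. Let $\SB$ be the full $A_\infty$-subcategory on the curves $\gamma_v$. Its directed subcategory $\SA$ keeps only the identities and the morphisms from $\gamma_u$ to $\gamma_v$ with $u<v$. We use the following results.
\begin{itemize}
\item[(F1)] Every object of $\SF$ is uniquely a direct sum of graded arcs and graded closed curves with indecomposable local systems \cite[Theorem 4.3]{HKK}. Arcs have infinite-dimensional graded endomorphism algebras. An object with endomorphism algebra $H^*(S^1)$ is a simple closed curve with a rank-one local system; see also \cite{AS, Opp}.
\item[(F2)] Take two non-isotopic simple closed curves with rank-one local systems, or one such curve and an arc. The dimension of $\Hom^*$ between them is their geometric intersection number, and its Euler characteristic is their algebraic intersection number \cite{AS, Opp}.
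\item[(F3)] Elements of $\gMod(F)$ and of $H^1(F;\C^\times)$ induce $A_\infty$-autoequivalences of $\SF$, with the evident action on curves and local systems. The spherical twist $\tw_v$ along $\gamma_v$ acts on underlying graded curves as the canonical lift of $\tau_v$ \cite[Section 17]{Sei08}.
\item[(F4)] There is a quasi-isomorphism of $\SA$-bimodules $\SB/\SA\simeq\SA^\vee[-1]$. This is the chain-level form of Poincar\'e duality \cite{Sei08, Sei09}.
\end{itemize}

\begin{lemma}\label{lem:koszul}
The $\gamma_v$ can be graded so that the category of twisted complexes over $\SA$ is equivalent to $\SD$, with $\gamma_v$ corresponding to $E_v$.
\end{lemma}

\begin{proof}
Choose any gradings. An arrow $a:u\to v$ is an intersection point, and gives a generator of $CF(\gamma_u,\gamma_v)$ of some degree $|a|$. For a face with $k$ arrows, (S2) and the index formula give $\sum|a|=k-2$. The function $1-2d(a)$ has the same sum. By Lemma \ref{lem:quiver}(1), we can shift the gradings so that $|a|=1-2d(a)$ for all $a$.

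The non-identity morphisms of $\SA$ now have a basis consisting of a generator of degree $1$ for each arrow $u\to v$ with $d=0$, and a generator of degree $2$ for each arrow $v\to u$ with $d=1$. The operation $\mu^k$ has degree $2-k$. So, apart from products with identities, a nonzero operation must take a path of arrows with $d=0$ to an arrow with $d=1$ that closes it up. By Lemma \ref{lem:quiver}(3), the resulting cycle is a face.

Its coefficient counts polygons with the given corners. The boundaries of two such polygons differ by a null-homologous combination of the $\gamma_v$, so they coincide by (S1). Hence the polygon in (S2) is the only one, and the coefficient is nonzero.

By Lemma \ref{lem:algebra}(1), the minimal $A_\infty$-algebra $\bigoplus\Ext^*(E_u,E_v)$ has the same graded basis. Its products of degree-one classes are dual to the relations \eqref{eq:relations} \cite{Kel}, and its other operations vanish for degree reasons. After rescaling generators, it is isomorphic to $\SA$. Since the simples generate $\SD$, the lemma follows.
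\end{proof}

The inclusion $\SA\subset\SB$ now induces an exact $A_\infty$-functor
\[
\V:\SD\to\SF,\qquad \V E_v=\gamma_v.
\]
For an object $U$ generated by the $\gamma_v$, the functor $\hom(\V-,U)$ is a finite-dimensional $\SA$-module. So it is represented by an object $\Ra U\in\SD$.

\begin{lemma}\label{lem:serre}
Let $X,X'\in\SD$.
\begin{enumerate}
\item There are exact triangles $X\to\Ra\V X\to\Se X[-1]$ and
\[
\hom(X',X)\to\hom(\V X',\V X)\to\hom(X,X')^\vee[-1].
\]
\item $\V\Se X\cong\tw_1\cdots\tw_N\V X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is (F4), extended to twisted complexes and combined with Serre duality. For (2), expand the iterated cone $\tw_1\cdots\tw_NU$. Its terms other than $U$ are
\[
\hom(\gamma_{v_k},U)\otimes\hom(\gamma_{v_{k-1}},\gamma_{v_k})\otimes\dots\otimes\hom(\gamma_{v_1},\gamma_{v_2})\otimes\gamma_{v_1}[k],
\]
for $v_1<\dots<v_k$. These form a shift of the bar complex computing $\V\Ra U$. Thus $\tw_1\cdots\tw_NU$ is the cone of the counit $\V\Ra U\to U$. For $U=\V X$, the counit is split by the image of the unit. By (1), its cone is $\V\Se X$.
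\end{proof}

Recall that $E\in\SD$ is \emph{exceptional} if $\Hom^*(E,E)=\C$. In that case, Lemma \ref{lem:serre}(1) shows that $\V E$ has endomorphism algebra $H^*(S^1)$. By (F1), $\V E$ is a graded simple closed curve $\gamma(E)$ with a rank-one local system. By Lemma \ref{lem:serre}(2) and (F3),
\begin{equation}\label{eq:serre}
\gamma(\Se E)=\tilde h\,\gamma(E).
\end{equation}
Pairing with arcs and using (F2), we see that the isomorphism $K_0(\SD)\to H_1(F;\Z)$ given by $[E_v]\mapsto[\gamma_v]$ takes $[E]$ to $[\gamma(E)]$.

\begin{lemma}\label{lem:sweep}
If $E$ is exceptional and $\gamma(E)=\gamma_v$ as graded curves, then $E\cong E_v$.
\end{lemma}

\begin{proof}
Write $E$ as a twisted complex $\bigoplus_uM_u\otimes E_u$, where the $M_u$ are graded vector spaces and the differential strictly increases $u$. By (S3), the complex $\hom(a_x,\V E)$ is built from the spaces $M_u$ of the at most two bricks with an end at $x$. Let $u$ be one of these bricks, and suppose that the other is absent or has zero multiplicity space. Then
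\begin{equation}\label{eq:sweep}
\dim M_u=\dim\Hom^*(a_x,\V E).
\end{equation}
By (F2), the right-hand side is $1$ if $x$ is an end of $v$, and $0$ otherwise.

In a row that does not contain $v$, apply \eqref{eq:sweep} to the bands in order from the left. This shows that all $M_u$ in that row vanish. In the row of $v$, do the same starting from both ends. We find that $M_u=0$ for $u\neq v$, and then that $\dim M_v=1$. So $E$ is a shift of $E_v$, and the grading shows that the shift is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embedding}}
Let $\Pgeo$ be the set of $\Phi\in\DPic$ for which there is an element $\rho(\Phi)\in\gMod(F)$ with
\[
\gamma(\Phi E)=\rho(\Phi)\,\gamma(E)\qquad\text{for all exceptional }E.
\]
The element $\rho(\Phi)$ is unique by Lemma \ref{lem:alexander}. So $\Pgeo$ is a subgroup and $\rho$ is a homomorphism. The subgroup contains $[2]$ and, by \eqref{eq:serre}, also $\Se$, with $\rho([2])=[2]$ and $\rho(\Se)=\tilde h$. As $\Se$ is central, $\rho$ takes values in the centralizer $Z(\tilde h)$.

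\begin{proposition}\label{prop:geo}
The subgroup $\Pgeo$ has finite index in $\DPic$, and $\rho$ is injective.
\end{proposition}

\begin{proof}
If $\rho(\Phi)=1$, then $\Phi E_v\cong E_v$ for all $v$ by Lemma \ref{lem:sweep}. Hence $\Phi=1$ by Lemma \ref{lem:algebra}(2).

Now let $\Phi\in\DPic$ be arbitrary, and put $\gamma_v^\Phi=\gamma(\Phi E_v)$. The classes of these curves form a basis of $H_1(F;\Z)$. For $u<v$ we have $\Hom^*(\Phi E_v,\Phi E_u)=0$. So Lemma \ref{lem:serre}(1) shows that $\V\Phi$ induces an isomorphism
\begin{equation}\label{eq:forward}
\Ext^*(E_u,E_v)\cong\Hom^*(\V\Phi E_u,\V\Phi E_v),\qquad u<v.
\end{equation}
By (F2), any two of the curves $\gamma^\Phi_v$ have intersection number at most one. Therefore the tuples of oriented curves $(\gamma_v^\Phi)$ lie in finitely many orbits of $\Mod(F)$. It suffices to prove that $\Phi'\Phi^{-1}\in\Pgeo$ whenever the tuples of $\Phi$ and $\Phi'$ lie in the same orbit.

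Let $f\in\Mod(F)$ take $\gamma_v^\Phi$ to $\gamma_v^{\Phi'}$ for all $v$. Both tuples are homology bases consisting of curves of winding number zero. Hence $f_*\eta$ is homotopic to $\eta$, and $f$ lifts to $\gMod(F)$. Choose the lift $\tilde f$ that matches the gradings of the first curves. If $u<v$ are adjacent in $Q$, then \eqref{eq:forward} is one-dimensional and lies in the same degree for $\Phi$ and for $\Phi'$. As $Q$ is connected, $\tilde f$ matches the gradings of all the curves.

The curves form a basis, so a twist by a suitable class in $H^1(F;\C^\times)$ matches the local systems as well. We obtain an autoequivalence $G$ of $\SF$, acting on graded curves as $\tilde f$, with
\[
G\V\Phi E_v\cong\V\Phi'E_v\qquad\text{for all }v.
\]
Restrict $G\V\Phi$ and $\V\Phi'$ to $\SA$. Up to isomorphism of $A_\infty$-functors, we may assume that they are strictly unital and agree on objects. They then factor through the directed subcategory on these objects, and by \eqref{eq:forward} both are quasi-isomorphisms onto it. So they differ by an autoequivalence of $\SA$ that fixes every object. This autoequivalence is trivial by Lemmas \ref{lem:koszul} and \ref{lem:algebra}(2). Thus $G\V\Phi\cong\V\Phi'$ on all of $\SD$, and $\gamma(\Phi'\Phi^{-1}E)=\tilde f\,\gamma(E)$ for every exceptional $E$.
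\end{proof}

\begin{theorem}\label{thm:graded}
Let $\beta$ be prime. There are a finite-index subgroup $\SG_0\subseteq\SG$ containing $\DT^2$ and an injective homomorphism
\[
\SG_0\hookrightarrow Z(\tilde h)/\langle\tilde h[-2]\rangle
\]
that sends $\DT^2$ to the shift $[2]$.
\end{theorem}

\begin{proof}
Put $\SG_0=(\Pcl\cap\Pgeo)/\langle\nu\rangle$. By Propositions \ref{prop:lift} and \ref{prop:geo}, this is a finite-index subgroup of $\SG$, and it contains $\DT^2=[2]$. The injective map $\rho$ sends $\nu$ to $\tilde h[-2]$, so it descends to the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Theorem \ref{thm:graded}, the group $\SG_0/\langle\DT^2\rangle$ embeds in $Z(\tilde h)/\langle\tilde h,[2]\rangle$. The latter embeds in $Z(h)/\langle h\rangle$, because $[2]$ generates the kernel of $\gMod(F)\to\Mod(F)$.
\end{proof}

\section{Nielsen--Thurston classification of Legendrian loops}\label{sec:NT}

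Recall that $S^3\setminus K$ is Seifert fibered exactly when $h$ is periodic, and hyperbolic exactly when $h$ is pseudo-Anosov. The full cyclic rotation induces $\DT^{\pm2}$ \cite{GSW}.

\begin{proof}[Proof of Theorem \ref{thm:NT}]
(1) Suppose that $\DT^{2k}=1$ with $k\neq0$. By Theorem \ref{thm:graded}, $[2k]=(\tilde h[-2])^m$ for some $m$, which is necessarily nonzero. So $h^m=1$. Conversely, suppose that $h^m=1$ with $m\neq0$. Then $\tilde h^m=[2j]$ for some $j$. Since $\rho$ is injective, $\nu^m=[2j-2m]$ in $\DPic$. By \eqref{eq:aperiodic} we have $j\neq m$, and $\DT^{2j-2m}=1$.

(2) The centralizer of a pseudo-Anosov class contains the cyclic group it generates with finite index \cite{Iva}. By Theorem \ref{thm:embedding}, $\langle\DT^2\rangle$ has finite index in $\SG$. It is infinite by (1). Every element of infinite order has a nontrivial power in this subgroup. So it remains to show that $\DT^k$ fixes no cluster variable for $k\neq0$.

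Suppose that it fixes the variable represented by $X\in\SD$. Then $X[k]\cong\nu^mX$ for some $m$, and $m\neq0$ because $X$ is a nonzero bounded complex. Lemma \ref{lem:serre}(2) gives
\[
(\tw_1\cdots\tw_N)^m\V X\cong\V X[k+2m].
\]
The object $\V X$ has finite-dimensional endomorphisms. By (F1), it is a sum of finitely many closed curves with local systems, and by (F3) the class $h^m$ permutes their free homotopy classes. A pseudo-Anosov class has no non-peripheral periodic curves. So all of these curves are peripheral, and $\Hom^*(\gamma_v,\V X)=0$ for every $v$. That is, $\Ra\V X=0$. Lemma \ref{lem:serre}(1) now gives $\nu X\cong X$, contradicting \eqref{eq:aperiodic}.

(3) It suffices to treat a subgroup $H\subseteq\SG_0$. Let $\tilde H\subseteq Z(\tilde h)$ be its preimage under the quotient map of Theorem \ref{thm:graded}. The image of $\tilde H$ in $\Mod(F)$ is virtually abelian or contains a non-abelian free group \cite{Iva}. In the first case, $\tilde H$ is a central extension of a virtually abelian group, so $\tilde H$ and $H$ are virtually nilpotent. In the second case, the free group lifts to $\tilde H$. It meets the central subgroup $\langle\tilde h[-2]\rangle$ trivially, and so embeds in $H$.

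Finally, suppose that the exterior of $K$ has no Seifert fibered piece. Then every piece in the Nielsen--Thurston decomposition of $h$ is pseudo-Anosov. Hence $Z(h)$ is virtually abelian \cite{Iva}, and only the first case occurs.
\end{proof}

\end{document}
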